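\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
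\newcommand{\Ss}{\mathscr{S}}
\newcommand{\pia}{\pi^{\A^1}}
\newcommand{\LA}{L_{\A^1}}
\newcommand{\et}{\text{\'et}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Suslin's $n!$ theorem and cancellation on real affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cancellation theorem of Banerjee, Fasel and Lerbet for vector bundles of corank $\leq 1$ on smooth real affine varieties. The only homotopy sheaf of a motivic sphere that has to be known is the first nontrivial one.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative noetherian ring of dimension $d$ and let $P$ be a projective $A$-module (always finitely generated below). One calls $P$ \emph{cancellative} if every module $Q$ such that $P\oplus A^m\simeq Q\oplus A^m$ for some $m$ is isomorphic to $P$. By a theorem of Bass \cite{Bass}, this is automatic in rank $>d$. For affine algebras, what happens in lower rank depends on the ground field.

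When the ground field is algebraically closed, Suslin \cite{SusCanc} obtained cancellation in rank $d$. For smooth algebras, and with small characteristics excluded, rank $d-1$ was settled by Fasel, Rao and Swan \cite{FRS} for the free module, by Asok and Fasel \cite{AF3} in dimension $3$, and by Fasel \cite{Fasel} in general, following conditional results of Du \cite{Du}. Mohan Kumar's examples \cite{MK} rule out rank $d-2$.

Over $\R$, the tangent bundle of the $2$-sphere shows that the real points have to be restricted. In rank $d$, Banerjee \cite{Ban} treated algebras without real points, and Das, Tikader and Zinna \cite{DTZ} treated the free module on smooth varieties whose real locus is orientable and has no compact component. Banerjee, Fasel and Lerbet \cite{BFL} then proved the following result, of which we give a new proof.

\begin{thmintro}\label{thm:main}
Let $X=\Spec(A)$ be a smooth affine $\R$-scheme of dimension $d\geq 3$ with $\Hr^d(X(\R),\Z/2)=0$.
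\begin{enumerate}
\item Every projective $A$-module of rank $d$ is cancellative.
\item A projective $A$-module $P$ of rank $d-1$ is cancellative if $\Hr^{d-1}(X(\R),\Z(\Lc))=0$ for $\Lc=\det P$. In particular, if this group vanishes for all line bundles $\Lc$ on $X$, then cancellation holds in rank $d-1$.
\end{enumerate}
\end{thmintro}

Here $\Z(\Lc)$ is the orientation local system of the real line bundle $\Lc(\R)$. A smooth complex algebra is a smooth real algebra without real points, so the theorem contains the main result of \cite{Fasel} over $\C$.

The proof in \cite{BFL} counts lifts through the Moore--Postnikov towers of $\BGL_n\to\BGL$, by means of Du's formulas and the Chern classes of Suslin matrices. It also requires the top cohomology of $\pia_d(\A^d\setminus\{0\})$ to vanish. That vanishing is deduced from Hermitian $K$-theory and from the descriptions of this sheaf in \cite{AF3,AFsplit,ABH}. We use none of these ingredients, and no earlier cancellation theorem.

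We go back instead to the plan of Suslin's argument. If $P$ has rank $n$, we show that the orbit map from automorphisms of $P\oplus A$ to its unimodular elements is onto in the sense of $\A^1$-homotopy theory. Locally this map is the projection $q:\GL_{n+1}\to\A^{n+1}\setminus\{0\}$, and Suslin's $n!$ theorem lifts a self-map of degree $n!$ of the target along $q$. There are two difficulties. The first is that this lift takes no account of the twist by $P$. We show that, on the first nontrivial homotopy sheaf, a multiple of it is compatible with the twist. The second is that the next homotopy sheaf also intervenes. But the cokernel of $q$ on that sheaf is torsion over $\C$, and the following general result makes any further information unnecessary.

\begin{thmintro}\label{thm:top}
Let $X$ be a connected smooth affine $\R$-scheme of dimension $d\geq 2$ such that $X(\R)$ has no compact component. Let $\M$ be a strictly $\A^1$-invariant sheaf on $\Sm_\R$ with an arbitrary additive action of $\Gm$. If $\M_{-d}(\C)$ is a torsion group, then $\Hr^d(X,\M(\Lc))=0$ for all line bundles $\Lc$ on $X$.
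\end{thmintro}

Playing the $n!$ theorem against divisibility is the method of \cite{SusCanc,FRS}. The closest precedent for Theorem \ref{thm:top} is in \cite{Fasel}, where $\Hr^d(X,\pia_d(\A^d\setminus\{0\}))$ is shown, over an algebraically closed field, to be both of finite exponent and divisible. The divisibility comes there from the results of \cite{FRS} on unimodular rows, whereas here it comes from zero-cycles and applies to any sheaf. The torsion statement that we need is a weak form of the splitting of $\mathrm{SL}_n$ after inverting $(n-1)!$ due to Asok, Fasel and Hopkins \cite[Theorem 5.2.1]{AFH}; we prove it directly. The other results of \cite{BFL}, on the cohomology of $\pia_d(\A^d\setminus\{0\})$, singular varieties and Euler class groups, are not considered.

\subsection*{Contents}
Section \ref{sec:prelim} fixes the hypotheses and states the results that we quote. Section \ref{sec:coh} contains a divisibility statement and the proof of Theorem \ref{thm:top}. In Section \ref{sec:canc}, we study the map $q$ and deduce Theorem \ref{thm:main}, treating both ranks at once.

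\section{Preliminaries}\label{sec:prelim}

\subsection{Hypotheses on the real locus}\label{ssec:hyp}

For a smooth $\R$-scheme $X$, a line bundle $\Lc$ on $X$ and an integer $i$, consider the condition
\begin{itemize}
\item[$(*_{i,\Lc})$] $\Hr^j(X(\R),\Z(\Lc))=0$ for all $j\geq i$.
\end{itemize}
By the Bockstein sequence, it implies $\Hr^j(X(\R),\Z/2)=0$ for all $j\geq i$. If $X$ has dimension $d$, Poincar\'e duality shows that $(*_{d,\Lc})$ and the vanishing of $\Hr^d(X(\R),\Z/2)$ both mean that $X(\R)$ has no compact component of dimension $d$. In particular, $(*_{d,\Lc})$ does not depend on $\Lc$.

\subsection{Motivic homotopy theory}

Let $k$ be $\R$ or $\C$ and let $X$ be a smooth $k$-scheme of dimension $d$. Sheaves and cohomology on schemes refer to the Nisnevich topology unless marked otherwise. The site of $X$ has homotopy dimension $\leq d$. Thus Postnikov towers converge, $\Hr^j(X,-)=0$ for $j>d$, and $\Hr^d(X,-)$ is right exact. We write $\LA$ for the motivic localisation functor \cite{MV}, over $k$ or over a smooth $k$-scheme. It commutes with finite products and with restriction along smooth morphisms.

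\subsubsection*{Strictly $\A^1$-invariant sheaves}
These are the abelian sheaves on $\Sm_k$ whose cohomology presheaves are all $\A^1$-invariant. We use the following facts from \cite[Chapter 5, Corollaries 6.2 and 6.24, Lemma 7.33]{Morel}. The homotopy sheaves $\pia_j$ of a pointed space are strictly $\A^1$-invariant for $j\geq 2$. Strict $\A^1$-invariance is preserved by kernels, cokernels and filtered colimits. A section of such a sheaf $\M$ is zero if it vanishes at the generic points. The contraction $\M_{-r}$, which is the sheaf of pointed maps $\Gm^{\wedge r}\to\M$, is an exact functor of $\M$.

By a \emph{$\Gm$-module} we mean a strictly $\A^1$-invariant sheaf $\M$ with an additive action of $\Gm$. The transition functions of a line bundle $\Lc$ on $X$ glue copies of $\M$ into a sheaf $\M(\Lc)$. If $x\in X$ has codimension $c$, then $\Hr^j_x(X,\M(\Lc))=0$ for $j\neq c$. Local parameters and a generator of $\Lc$ at $x$ give an isomorphism
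\begin{equation}\label{eq:purity}
\Hr^c_x(X,\M(\Lc))\simeq\M_{-c}(\kappa(x)),
\end{equation}
natural in $\M$. These groups form the Gersten complex, which computes $\Hr^*_Z(X,\M(\Lc))$ for any closed subset $Z\subseteq X$, in both the Nisnevich and the Zariski topology. Hence $\Hr^d_Z(X,\M(\Lc))$ is generated by the images of the groups $\Hr^d_x(X,\M(\Lc))$ for closed points $x\in Z$, and it is right exact in $\M$.

\subsubsection*{Milnor--Witt $K$-theory}
We refer to \cite[Chapter 3]{Morel} for the sheaves $\KMW_r$. A unit $u$ defines a symbol $[u]\in\KMW_1$, with $[1]=0$, and a central element $\langle u\rangle\in\KMW_0$. We put $h=1+\langle-1\rangle$. Then
\[
[uv]=[u]+\langle u\rangle[v],\qquad\langle u^2\rangle=1,\qquad\langle u\rangle h=h,\qquad[u^2]=h[u],
\]
whence $h^2=2h$ and $[u^{2m}]=h[u^m]=mh[u]$. Let $r\geq 1$. Over a field, the products $[a_1]\cdots[a_r]$ generate $\KMW_r$. For every strictly $\A^1$-invariant sheaf $\M$, restriction to these products is a bijection \cite[Theorem 3.37]{Morel}
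\begin{equation}\label{eq:universal}
\Hom(\KMW_r,\M)\simeq\M_{-r}(k).
\end{equation}
We let $u\in\Gm$ act on $\KMW_r$ by $\langle u\rangle$. There is an exact sequence of $\Gm$-modules
\begin{equation}\label{eq:mw}
0\to\Ib^{r+1}\to\KMW_r\to\KM_r\to 0,
\end{equation}
where $\Ib^{r+1}$ is a power of the fundamental ideal of the Witt ring. On the Milnor $K$-theory sheaf $\KM_r$, the action of $\Gm$ is trivial and $h$ acts as $2$. Contraction lowers the index of each of the three sheaves by one. We call a cohomology group of $\KMW_r(\Lc)$ \emph{$h$-divisible} if $Nh$ acts surjectively on it for every integer $N\geq 1$.

\subsubsection*{Spheres}
For $n\geq 2$, the space $\A^{n+1}\setminus\{0\}\simeq S^n\wedge\Gm^{\wedge(n+1)}$ is $\A^1$-$(n-1)$-connected, and its $n$-th homotopy sheaf is $\KMW_{n+1}$. A pointed self-map acts on this sheaf by an element of $\KMW_0(k)$, its degree, and the degree is a group isomorphism from homotopy classes to $\KMW_0(k)$ \cite[Theorems 6.38 and 6.40, Corollary 6.43]{Morel}. Multiplying one coordinate by a unit $u$ acts by $\langle u\rangle$ \cite[\S6.2]{AFsplit}. Raising one coordinate to the power $2m$ is a suspension of the corresponding power map of $\Gm$, so it has degree $mh$.

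\subsubsection*{Obstruction theory}
We only need the following standard lemma.

\begin{lem}\label{lem:postnikov}
Let $n\geq\max(2,d-1)$ and let $f:\Gs\to\Ss$ be a map of pointed sheaves of spaces on $X$, with $\Ss$ $(n-1)$-connected. If $\Hr^j(X,\pi_j\Gs)\to\Hr^j(X,\pi_j\Ss)$ is onto for $j=n$ and $j=n+1$, then $\pi_0(\Gs(X))\to\pi_0(\Ss(X))$ is onto.
\end{lem}

\begin{proof}
We may replace $\Gs$ by its $(n-1)$-connected cover. Let $\Fs$ be $\Gs$ or $\Ss$. As $\Fs$ is simply connected, its Postnikov tower consists of principal fibrations. As $n+2>d$, the stages above $n+1$ do not change $\pi_0(\Fs(X))$. Stage $n+1$ is the fibre of a map $K(\pi_n\Fs,n)\to K(\pi_{n+1}\Fs,n+2)$, and $\Hr^{n+2}(X,-)=0$. So $\pi_0(\Fs(X))\to\Hr^n(X,\pi_n\Fs)$ is onto, and its fibres are the orbits of an action of $\Hr^{n+1}(X,\pi_{n+1}\Fs)$, naturally in $\Fs$.

Given $s\in\pi_0(\Ss(X))$, the case $j=n$ now provides $g\in\pi_0(\Gs(X))$ such that $f(g)$ and $s$ lie in the same orbit. The case $j=n+1$ allows us to move $g$ in its orbit until $f(g)=s$.
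\end{proof}

\subsection{Comparison with the real locus}

For a prime $\ell$, let $\Hb^r(\ell)$ be the sheaf associated with $U\mapsto\Hr^r_\et(U,\mu_\ell^{\otimes r})$.

\begin{thm}[Jacobson; Colliot-Th\'el\`ene--Scheiderer]\label{thm:real}
Let $X$ be a smooth $\R$-scheme of dimension $d$, let $\Lc$ be a line bundle on $X$ and let $r>d$. For all $j$, there are isomorphisms
\[
\Hr^j(X,\Ib^r(\Lc))\simeq\Hr^j(X(\R),\Z(\Lc)),\qquad\Hr^j(X,\Hb^r(2))\simeq\Hr^j(X(\R),\Z/2).
\]
\end{thm}

The first is \cite[Corollary 8.11]{Jac}; it comes from an isomorphism of sheaves given by the signature, and twists as in \cite{HWXZ}. The second is \cite[Theorem 2.3.2]{CTS}.

\subsection{Vector bundles and unimodular rows}

\begin{thm}[Morel; Asok--Hoyois--Wendt {\cite[Theorem 1]{AHW}}]\label{thm:rep}
For a smooth affine $k$-scheme $X$, the natural map from isomorphism classes of rank $n$ vector bundles on $X$ to $\pi_0((\LA\BGL_n)(X))$ is bijective.
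\end{thm}

\begin{thm}[Suslin {\cite[Theorem 2]{SusFree}}]\label{thm:suslin}
If $(x_0,\ldots,x_n)$ is a unimodular vector over a commutative ring, then $(x_0,\ldots,x_{n-1},x_n^{n!})$ is the last column of an invertible matrix.
\end{thm}

\section{Divisibility and vanishing in cohomology}\label{sec:coh}

In this section, $X=\Spec(A)$ is a connected smooth affine $\R$-scheme of dimension $d\geq 2$ and $\Lc$ is a line bundle on $X$.

\subsubsection*{Divisibility}
The next statement is known (see \cite[\S3]{CTS} and \cite[\S3]{BFL}); we include a proof.

\begin{prop}\label{prop:div}
Let $i\in\{d-1,d\}$. Under $(*_{i,\Lc})$, the group $\Hr^i(X,\KM_d)$ is divisible.
\end{prop}

\begin{proof}
Fix a prime $\ell$ and write $\Hb^r=\Hb^r(\ell)$. The last term of the Gersten complex of $\KM_d$ is torsion free, so $\Hr^i(X,\KM_d)/\ell$ injects into $\Hr^i(X,\KM_d/\ell)$. The latter group is $\Hr^i(X,\Hb^d)$ by \cite{BO,MS}, since only Milnor $K$-groups of degree $\leq 2$ are involved. We show that it is zero.

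Let $\rho:X_\C\to X$ be the projection. Affine complex varieties of dimension $d$ have \'etale cohomological dimension $\leq d$, so $\Hb^r=0$ on $X_\C$ for $r>d$. The spectral sequence $\Hr^j(X_\C,\Hb^r)\Rightarrow\Hr^{j+r}_\et(X_\C,\Z/\ell)$ is therefore concentrated in the square $j,r\leq d$, and its abutment vanishes in degrees $>d$. As $\rho_*$ is exact, we get
\begin{equation}\label{eq:complex}
\Hr^j(X,\rho_*\Hb^d)=\Hr^j(X_\C,\Hb^d)=0\qquad(j=d-1,d).
\end{equation}
For odd $\ell$, the transfer makes $\Hb^d$ a direct summand of $\rho_*\Hb^d$ and we are done. For $\ell=2$, the exact sequence $0\to\Z/2\to\rho_*\Z/2\to\Z/2\to 0$ of \'etale sheaves yields an exact sequence
\[
\Hb^d\to\rho_*\Hb^d\xrightarrow{\ t\ }\Hb^d\to\Hb^{d+1}\to 0,
\]
and $\Hr^j(X,\Hb^{d+1})=0$ for $j\geq i$ by Theorem \ref{thm:real}. By \eqref{eq:complex} and right exactness, $\Hr^d(X,\im t)=0$, so $\Hr^d(X,\Hb^d)=0$. Since $\ker t$ is a quotient of $\Hb^d$, it follows that $\Hr^d(X,\ker t)=0$. Now \eqref{eq:complex} gives $\Hr^{d-1}(X,\im t)=0$, so $\Hr^{d-1}(X,\Hb^d)=0$ when $i=d-1$.
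\end{proof}

\begin{cor}\label{cor:div}
Under $(*_{d-1,\Lc})$, the group $\Hr^{d-1}(X,\KMW_d(\Lc))$ is $h$-divisible.
\end{cor}

\begin{proof}
By \eqref{eq:mw} and Theorem \ref{thm:real}, it maps isomorphically onto $\Hr^{d-1}(X,\KM_d)$, where $h$ acts as $2$.
\end{proof}

\subsubsection*{Morphisms out of Milnor--Witt $K$-theory}
The first lemma measures how far such a morphism is from being invariant. It will be used twice.

\begin{lem}\label{lem:commutator}
Let $\M$ be a $\Gm$-module over $k$ and let $\phi:\KMW_r\to\M$ be any morphism of abelian sheaves, with $r\geq 1$. There is a $\Gm$-equivariant morphism $\tau:\KMW_{r+1}\to\M$ such that
\[
u\cdot\phi(\alpha)-\phi(\alpha)=\tau([u]\alpha)\qquad(u\in\Gm,\ \alpha\in\KMW_r).
\]
\end{lem}

\begin{proof}
For $\alpha=[a_1]\cdots[a_r]$, the left-hand side vanishes as soon as one of $u,a_1,\ldots,a_r$ equals $1$. It thus defines an element of $\M_{-r-1}(k)$, and hence a morphism $\tau$ by \eqref{eq:universal}. The formula holds for all $\alpha$, because it can be checked over fields, where symbols generate. Equivariance follows in the same way from
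\[
v\cdot\tau([u]\alpha)=(vu)\cdot\phi(\alpha)-v\cdot\phi(\alpha)=\tau(([vu]-[v])\alpha)=\tau(\langle v\rangle[u]\alpha).\qedhere
\]
\end{proof}

The second lemma is the usual transfer argument for $\C/\R$, written out.

\begin{lem}\label{lem:transfer}
Let $\M$ be a strictly $\A^1$-invariant sheaf over $\R$ and let $r\geq 1$. If $\phi:\KMW_r\to\M$ vanishes over $\C$, then $\phi\circ h=0$.
\end{lem}

\begin{proof}
Let $\alpha=[a_2]\cdots[a_r]$ be the universal symbol on $W=\Gm^{r-1}$ and let $t$ be the coordinate of $\A^1$. The section $\phi([1+t^2]\alpha)$ of $\M$ over $\{1+t^2\neq 0\}\times W$ vanishes over $\C$. By Nisnevich descent, it glues with the zero section over $(\A^1_\C\setminus\{-\sqrt{-1}\})\times W$ to a section over $\A^1\times W$. This section is independent of $t$ and vanishes at $t=0$. So $\phi([1+t^2]\alpha)=0$, and likewise with $t^{-1}$ in place of $t$. As $[1+t^2]=h[t]+[1+t^{-2}]$, we obtain $\phi(h[t]\alpha)=0$ at the generic point of $\Gm\times W$. We conclude by \eqref{eq:universal}.
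\end{proof}

\subsubsection*{The top cohomology of a sheaf that is torsion over $\C$}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $x\in X$ be a closed point and identify its residue field with $k\in\{\R,\C\}$. It suffices to show that $\Hr^d_x(X,\M(\Lc))\to\Hr^d(X,\M(\Lc))$ is zero.

We first choose a support $Z\subseteq X_k$. If $k=\R$, let $Z=X$. If $k=\C$, pick $f\in A$ with $f(x)=\sqrt{-1}$ and let $Z=\{f=\sqrt{-1}\}\subseteq X_\C$. Then $Z$ maps isomorphically onto $\{f^2+1=0\}\subseteq X$ and is disjoint from its conjugate. In both cases $x$ is a $k$-point of $Z$ and, by excision, our map factors through
\begin{equation}\label{eq:support}
\Hr^d_x(X_k,\M(\Lc))\to\Hr^d_Z(X_k,\M(\Lc)).
\end{equation}

We claim that $\Hr^d_Z(X_k,\KMW_r(\Lc'))$ is $h$-divisible for $r\in\{d,d+1\}$ and any line bundle $\Lc'$ on $X$. Indeed, $\Hr^d_Z(X_k,\Ib^{r+1}(\Lc'))=0$: for $k=\R$ by Theorem \ref{thm:real}, and for $k=\C$ because $\Ib^{r+1-d}(\C)=0$. By \eqref{eq:mw}, it remains to see that $\Hr^d_Z(X_k,\KM_r)$ is divisible. For $r=d$, this group is $\CH_0(Z)$. If $k=\R$, it is divisible by Proposition \ref{prop:div}. If $k=\C$, it is divisible because every point of $Z$ lies on a closed affine curve in $Z$, and the normalisation of this curve has a divisible Picard group. For $r=d+1$, the group is a quotient of $\bigoplus_z\kappa(z)^\times$, where $z$ runs over the closed points of $Z$. It is therefore generated by the images of copies of $\C^\times$ and of $\CH_0(Z)\otimes k^\times$, all of which are divisible. This proves the claim.

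Now let $\xi\in\Hr^d_x(X_k,\M(\Lc))$. By \eqref{eq:purity} and \eqref{eq:universal}, it corresponds to a morphism $\phi:\KMW_d\to\M$ over $k$. Since $\M_{-d}(\C)$ is torsion, $N\phi$ vanishes over $\C$ for some $N\geq 1$. Hence $\phi\circ Nh=0$, by Lemma \ref{lem:transfer} if $k=\R$. The morphism $\tau$ of Lemma \ref{lem:commutator} then satisfies $\tau\circ Nh=0$ as well. Put
\[
\M'=\im\tau\ \subseteq\ \M''=\im\tau+\im\phi.
\]
By Lemma \ref{lem:commutator}, these are $\Gm$-submodules of $\M$, and $\Gm$ acts trivially on $\M''/\M'$. So $\tau$ and $\phi$ induce epimorphisms
\[
\KMW_{d+1}(\Lc)/Nh\to\M'(\Lc),\qquad\KMW_d/Nh\to(\M''/\M')(\Lc).
\]
By the claim and right exactness, $\Hr^d_Z(X_k,-)$ vanishes on both targets, hence on $\M''(\Lc)$. But $\phi$ factors through $\M''$, so $\xi$ comes from $\Hr^d_x(X_k,\M''(\Lc))$. Its image under \eqref{eq:support} is therefore zero.
\end{proof}

\section{Cancellation in corank at most one}\label{sec:canc}

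\subsection{The last column of a matrix}\label{ssec:column}

Let $n\geq 2$. We work over $\R$ with $G=\GL_{n+1}$, pointed by the identity, and $Y=\A^{n+1}\setminus\{0\}$, pointed by $e=(0,\ldots,0,1)$. Let $q:G\to Y$ be the map $g\mapsto ge$. The subgroup $\GL_n\subseteq G$ of matrices $\diag(\gamma,1)$ acts on $G$ by conjugation and on $Y$ linearly. These actions fix the base points and commute with $q$.

For $j\geq 2$, an elementary matrix acts trivially on $\pia_j(G)$ and $\pia_j(Y)$, since it is joined to the identity by an affine line and these sheaves are $\A^1$-invariant. Matrices of determinant $1$ are locally products of elementary ones, so $\GL_n$ acts through the determinant. Thus $q_*:\pia_j(G)\to\pia_j(Y)$ is a morphism of $\Gm$-modules, and the action on $\pia_n(Y)=\KMW_{n+1}$ is the one fixed above. In the same way, the conjugation action of the whole of $G$ on $\pia_j(G)$ factors through the determinant. Scalar matrices act trivially, so
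\begin{equation}\label{eq:scalar}
u^{n+1}\text{ acts trivially on }\pia_j(G)\text{ for every unit }u.
\end{equation}

\begin{prop}\label{prop:column}
The map $q$ has the following properties.
\begin{enumerate}
\item There is a $\Gm$-equivariant morphism $\psi:\KMW_{n+1}\to\pia_n(G)$ with $q_*\circ\psi=(n+1)!\,h$.
\item For every $j\geq 2$, the cokernel of $q_*:\pia_j(G)\to\pia_j(Y)$ restricts to a torsion sheaf on $\Sm_\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu:Y\to Y$ raise the last coordinate to the power $n!$; it has degree $(n!/2)h$. Let $V$ be the affine quadric $\sum_{i=0}^nx_iy_i=1$, pointed by $(e,e)$. The projection $p:V\to Y$, $(x,y)\mapsto x$, is a Zariski locally trivial bundle of affine spaces, hence an $\A^1$-equivalence. Theorem \ref{thm:suslin}, applied to the coordinate ring of $V$, gives $\sigma:V\to G$ with $q\sigma=\mu p$. Multiplying $\sigma$ on the right by $\sigma(e,e)^{-1}$, which fixes $e$, we may assume that $\sigma$ is pointed. Thus $\mu_*=q_*\sigma_*p_*^{-1}$ on every homotopy sheaf.

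For (1), let $\phi=\sigma_*p_*^{-1}:\KMW_{n+1}\to\pia_n(G)$ and $\psi=\phi\circ(n+1)h$. Then $q_*\psi=(n!/2)(n+1)h^2=(n+1)!\,h$. If $\tau$ is attached to $\phi$ by Lemma \ref{lem:commutator}, we find
\[
u\cdot\psi(\alpha)-\psi(\alpha)=\tau([u](n+1)h\alpha)=\tau([u^{n+1}]h\alpha)=u^{n+1}\cdot\phi(h\alpha)-\phi(h\alpha),
\]
which is zero by \eqref{eq:scalar}. Also $\psi(\langle u\rangle\alpha)=\psi(\alpha)$, because $\langle u\rangle h=h$. So $\psi$ is equivariant.

For (2), we work over $\C$. There $h=2$, so $\mu$ is $n!$ times the identity of the suspension $Y$. Let $F$ and $C$ be the fibre and the cofibre of $\mu:\LA Y\to\LA Y$ in sheaves of spaces. The cokernel of $q_*$ on $\pia_j$ is a quotient of that of $\mu_*$, which embeds in $\pi_{j-1}F$. It suffices to show that all homotopy sheaves of $F$ are torsion.

As $\LA Y$ is simply connected, $F$ is connected and $\pi_1F$ is the cokernel of $\mu_*$ on $\pia_2(Y)$. Hence the sheaves $\pi_iF$ are strictly $\A^1$-invariant for all $i\geq 1$. Suppose that $\M=\pi_iF\otimes\Q$ is nonzero, with $i$ minimal. We apply the relative Hurewicz theorem to the rationalisation of $\mu$ on each stalk. It shows that the reduced rational homology sheaves of $C$ vanish in degrees $\leq i$ and that the next one is $\M$. Consequently $\widetilde{\Hr}^{i+1}(C,\M)=\Hom(\M,\M)\neq 0$. On the other hand, $\M$ is strictly $\A^1$-invariant, so $\widetilde{\Hr}^*(\LA Y,\M)=[Y,K(\M,*)]_{\A^1}$. On these $\Q$-vector spaces $\mu^*$ is multiplication by $n!$, hence bijective. This gives $\widetilde{\Hr}^*(C,\M)=0$, a contradiction.
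\end{proof}

\subsection{Corank $0$ and corank $1$}

\begin{thm}\label{thm:uniform}
Let $X=\Spec(A)$ be a smooth affine $\R$-scheme of dimension $d$, and let $P$ be a projective $A$-module of rank $n\geq\max(2,d-1)$ with determinant $\Lc$. If $(*_{n,\Lc})$ holds, then $P$ is cancellative.
\end{thm}

\begin{proof}
The hypotheses pass to the connected components of $X$, so we may assume $X$ connected. They also pass from $P$ to $P\oplus A$, so it is enough to cancel one copy of $A$. Let $E=P\oplus A$ and $e=(0,1)\in E$. If $Q\oplus A\simeq E$, then $Q\simeq E/Av$ for a unimodular element $v\in E$. We must show that $E/Av\simeq P$.

Consider the $X$-schemes $\GL(E)$ and $E\setminus\{0\}$ of automorphisms and of nowhere vanishing sections of $E$, pointed by the identity and by $e$. Let $\Gs$ and $\Ss$ be their motivic localisations over $X$. The orbit map $g\mapsto ge$ and the map $w\mapsto E/\mathscr{O}w$ induce maps of sheaves of spaces on $\Sm_X$
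\[
\Gs\to\Ss\to\LA\BGL_n.
\]
The composite is homotopic to the constant map with value $P$, since an automorphism $g$ induces an isomorphism $P=E/\mathscr{O}e\simeq E/\mathscr{O}ge$. By Theorem \ref{thm:rep}, it now suffices to prove that $\pi_0(\Gs(X))\to\pi_0(\Ss(X))$ is onto.

Over an open subset on which $P$ is trivialised, the orbit map becomes $q:G\to Y$, and a change of trivialisation acts as described in \S\ref{ssec:column}. Hence $\Ss$ is $(n-1)$-connected and, for $j\geq n$, the map $\pi_j\Gs\to\pi_j\Ss$ is the twist of $q_*$ by $\Lc$. By Lemma \ref{lem:postnikov}, we only have to check that
\[
q_*:\Hr^j(X,\pia_j(G)(\Lc))\to\Hr^j(X,\pia_j(Y)(\Lc))
\]
is onto for $j\geq n$. There are three cases.
\begin{itemize}
\item If $j>d$, the target is zero.
\item If $j=d$, then $d\geq n\geq 2$, and $X(\R)$ has no compact component. By right exactness, the cokernel is $\Hr^d(X,\M(\Lc))$, where $\M$ is the cokernel of $\pia_d(G)\to\pia_d(Y)$. The group $\M_{-d}(\C)\subseteq\M(\mathbb{G}_{m,\C}^d)$ is torsion by Proposition \ref{prop:column}(2). So $\Hr^d(X,\M(\Lc))=0$ by Theorem \ref{thm:top}.
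\item If $j=d-1$, then $n=d-1$ and the target is $\Hr^{d-1}(X,\KMW_d(\Lc))$. The morphism $\psi$ of Proposition \ref{prop:column}(1) can be twisted by $\Lc$, so the image of $q_*$ contains that of $d!\,h$. This is the whole group by Corollary \ref{cor:div}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{ssec:hyp}, the vanishing of $\Hr^d(X(\R),\Z/2)$ gives $(*_{d,\Lc})$ for every $\Lc$, and the further assumption in (2) gives $(*_{d-1,\det P})$. Since $d\geq 3$, Theorem \ref{thm:uniform} applies with $n=d$ and with $n=d-1$ respectively.
\end{proof}

\end{document}
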